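\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\fu{\mathfrak u}
\newcommand\fa{\mathfrak a}
\newcommand\cG{\mathcal G}
\newcommand\cU{\mathcal U}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\LARGE\bf Finite order automorphisms and real forms\\[2mm]
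of affine Kac-Moody algebras --\\[3mm]
a short proof by invariant connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\section{Introduction}

Involutions and real forms of affine Kac-Moody algebras were first classified by
means of the structure theory of these algebras, in a long series of papers which
includes \cite{L}, \cite{B3R} and \cite{BMR}. Heintze \cite{H} outlined a more
direct theory, valid for automorphisms of any finite order and for smooth as well
as algebraic loops. The proofs are in the memoir of Heintze and Gro\ss{}
\cite{HG}, the simplest complete treatment known to us. For algebraic loops it
still rests on three substantial results: Levstein's theorem that an automorphism
of finite order preserves a Cartan subalgebra, the conjugacy of Cartan
subalgebras of Kac-Moody algebras, and the hyperpolarity of $\sigma$-actions and
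Hermann actions.

This note gives a complete proof of the classification (Theorems 4.2, 4.3, 5.1
and 6.1 of \cite{H}; here Theorems \ref{first}, \ref{second} and \ref{real})
which needs none of these results, and no roots or Cartan subalgebras at all.
It has two steps. An automorphism of finite order preserves a connection, found
by averaging, and has constant coefficients in a parallel frame. A conjugation
between two such automorphisms is given by a curve in $\Aut\g$, and pulling this
curve tight turns it into a geodesic, which is algebraic. Both steps treat
automorphisms of the first and second kind, linear and antilinear, at the same
time. For algebraic loops one has to average the right connection. It is
constructed in the last section from linear algebra and Cartan's criterion.

The invariants, the idea of quasiconjugation and the results of Section 3 are due
to \cite{H} and \cite{HG}. Our proof of Theorem \ref{standard} is the usual
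centroid argument, cf.\ \cite{ABP}. Trivializing a connection on the circle is
familiar from \cite{F} and \cite{PS}, and the minimization in Theorem
\ref{compare} is the classical construction of closed geodesics. The sources of
Section 6 are named there. One statement of \cite{H} needs a small correction,
see Remark \ref{rem}(i).

\section{Smooth and algebraic loops}

Let $\g$ be a simple Lie algebra of dimension $n$, either complex ($\F=\C$) or
compact ($\F=\R$), with Killing form $(\,,)_0$, and let $G=\Aut\g$. If $\F=\C$ we
fix a compact real form $\fu$ with conjugation $\omega$; if $\F=\R$ we put
$\fu=\g$. Let $K=\Aut\fu\subset G$. For $\F=\C$ we use two classical theorems of
E.~Cartan (see \cite{He}). Every compact group of linear or antilinear
automorphisms of $\g$ preserves $x\fu$ for some $x\in G$. The map
$K\times i\fu\to G$, $(k,X)\mapsto ke^{\ad X}$, is a diffeomorphism.

We treat two cases in parallel. In the \emph{smooth case} a curve in a finite
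dimensional vector space is called \emph{admissible} if it is $C^\infty$. In the
\emph{algebraic case} it is called admissible if it is annihilated by $P(d/dt)$
for some polynomial $P\ne0$. This means that its coordinates are linear
combinations of functions $t^ke^{at}$, $a\in\C$. In a complex vector space such a
curve extends holomorphically to all $t\in\C$. Admissible curves of automorphisms
form a group, because the inverse of an automorphism is its adjoint for the
Killing form. For any $\sigma\in G$ let
\[
L=L(\g,\sigma)=\{u:\R\to\g\ \text{admissible}\mid u(t+2\pi)=\sigma u(t)\},
\]
with the pointwise bracket $[\,,]_0$. It is a Lie algebra over the ring $R$ of
admissible $2\pi$-periodic functions $\R\to\F$.

In the algebraic case periodic admissible curves are trigonometric polynomials.
So $R=\C[z,z^{-1}]$ with $z=e^{it}$ if $\F=\C$, and for $\sigma$ of finite order
$L$ is the usual algebra $L_{alg}(\g,\sigma)$. Allowing infinite order is only a
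convenience: by Theorem \ref{normal}, applied to the identity, it produces no new
isomorphism classes.

Let $\F=\C$ and write $\sigma=e^{2\pi S}$ with $S\in\End\g$. A basis $x_i$ of
$\g$ gives an $R$-basis $e_i(t)=e^{tS}x_i$ of $L$ whose values at each $t$ are a
basis of $\g$. The pointwise dual basis $e^i$ for $(\,,)_0$ also lies in $L$.
Hence $R$-linear maps of $L$ act pointwise, and every $R$-linear form on $L$ is
$(a,\cdot)_0$ for a unique $a\in L$. It follows that every $R$-linear derivation
$B$ of $L$ is inner: $B=\ad a$, where $(a,v)_0=\tr(B\ad v)$. Moreover $L$ is
perfect, since $u=\sum[e_i,[e^i,u]_0]_0$. The last two facts hold for $\F=\R$
too, by complexification.

The \emph{affine Kac-Moody algebra} is
$\hat L=\hat L(\g,\sigma)=L\oplus\F c\oplus\F d$, where $c$ is central and
\[
[d,u]=u',\qquad [u,v]=[u,v]_0+(u',v)c,\qquad (u,v)=\int_0^{2\pi}(u,v)_0\,dt .
\]
We also write $d$ for the operator $u\mapsto u'$. The algebra $\hat L/\F c$ acts
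faithfully on $L$, so the center of $\hat L$ is $\F c$. Since $L$ is perfect and
$[fu,v]-[u,fv]=(f'u,v)c$ for $f\in R$, the brackets $[u,v]$ span $L\oplus\F c$.
Thus $L=[\hat L,\hat L]/\F c$, and an isomorphism of Kac-Moody algebras induces
one of the loop algebras.

For given $\g$ we now have \emph{four families} of algebras: $L(\g,\cdot)$ and
$\hat L(\g,\cdot)$, smooth and algebraic. Automorphisms $\varphi,\tilde\varphi$
of two members of one family are \emph{quasiconjugate} if
$\tilde\varphi=\psi\varphi\psi^{-1}$ for an $\F$-linear isomorphism $\psi$. On a
fixed algebra this is conjugacy.

\section{The form of isomorphisms}

In this section isomorphisms may be linear or, if $\F=\C$, antilinear.

\begin{theorem}\label{standard}
The isomorphisms $\varphi:L(\g,\sigma)\to L(\g,\tilde\sigma)$ are the maps
\begin{equation}\label{std}
\varphi u(t)=\varphi_t\,u(\lambda(t)),\qquad
\varphi_{t+2\pi}=\tilde\sigma\varphi_t\sigma^{-\epsilon},\qquad
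\lambda(t+2\pi)=\lambda(t)+2\pi\epsilon .
\end{equation}
Here $\epsilon=\pm1$ and $\varphi_t$ is an admissible curve of (anti)linear
automorphisms of $\g$. In the smooth case $\lambda$ is a diffeomorphism of $\R$,
and in the algebraic case $\lambda(t)=\epsilon t+t_0$ with $t_0\in\F$.
\end{theorem}

\begin{proof}
These maps are isomorphisms. For the converse let first $\F=\C$. If a linear map
$T$ of a loop algebra commutes with all $\ad u$, then
$T(f[u,v]_0)=[fu,Tv]_0=fT[u,v]_0$ for $f\in R$. So $T$ is $R$-linear, acts
pointwise, and by Schur's lemma is multiplication by $\frac1n\tr T\in R$. Taking
$T=\varphi f\varphi^{-1}$ we obtain $\varphi(fu)=\chi(f)\varphi u$ with an
(anti)linear automorphism $\chi$ of $R$.

Up to complex conjugation of the values, $\chi(f)=f\circ\lambda$ with $\lambda$
as stated. Indeed, automorphisms of $\C[z,z^{-1}]$ send $z$ to a multiple of
$z^{\pm1}$. In the smooth case every character of $R$ is an evaluation, for
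otherwise its kernel would by compactness contain a function $\sum|f_j|^2$
without zeros. So $\chi$ comes from a bijection of the circle, which is smooth in
both directions because $\chi^{\pm1}(z)$ are smooth.

Define the (anti)linear map $\varphi_t$ by
$\varphi_te_i(\lambda(t))=(\varphi e_i)(t)$. This curve is admissible and
$\varphi u(t)=\varphi_tu(\lambda(t))$ for all $u$. As evaluations are surjective
homomorphisms onto $\g$, the $\varphi_t$ are automorphisms and satisfy
(\ref{std}). If $\F=\R$ we complexify. Then $\chi$ preserves real functions, so
$\lambda$ is real and $\varphi_t$ preserves $\g$.
\end{proof}

The proof shows that $\varphi$ determines $\lambda$ up to a constant in
$2\pi\Z$, and that $\lambda$ then determines $\varphi_t$. We call
$\epsilon=\epsilon_\varphi$ the \emph{sign} of $\varphi$; the signs $1$ and $-1$
define the \emph{first} and \emph{second kind}. We call $\varphi$ \emph{affine}
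if $\lambda(t)=\epsilon t+t_0$.

A \emph{connection} on $L$ is an operator $D=d+\ad a$ with $a\in L$.
Differentiating (\ref{std}) gives
\begin{equation}\label{diff}
\lambda'\cdot\varphi d\varphi^{-1}=d-\varphi_t'\varphi_t^{-1}=d+\ad a
\end{equation}
for some $a\in L(\g,\tilde\sigma)$, because $\varphi_t'\varphi_t^{-1}$ is an
$R$-linear derivation. So affine automorphisms act on the affine space of
connections by $D\mapsto\epsilon_\varphi\varphi D\varphi^{-1}$.

\begin{theorem}\label{lift}
An isomorphism of loop algebras is induced by one of the Kac-Moody algebras if
and only if it is affine. Quasiconjugacy classes of automorphisms of order $q$ of
the $\hat L(\g,\cdot)$ correspond in this way bijectively to affine automorphisms
of order $q$ of the $L(\g,\cdot)$, up to quasiconjugation by affine isomorphisms.
\end{theorem}

\begin{proof}
If $\varphi$ is induced, then $\varphi d\varphi^{-1}$ is a constant multiple of
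$d$ plus an inner derivation, and $\lambda'$ is constant by (\ref{diff}).
Conversely, for affine $\varphi$ and $a$ as in (\ref{diff}) put
\[
\hat\varphi c=\epsilon c,\qquad
\hat\varphi u=\varphi u-(a,\varphi u)c,\qquad
\hat\varphi d=\epsilon\bigl(d+a-\tfrac12(a,a)c\bigr).
\]
The map $\varphi$ preserves $(\,,)$, up to complex conjugation if it is
antilinear. From $(\varphi u)'=\epsilon\varphi(u')-[a,\varphi u]_0$ we get
\[
((\varphi u)',\varphi v)=\epsilon(\varphi(u'),\varphi v)-(a,\varphi[u,v]_0),
\qquad \epsilon(a',\varphi u)=-(a,\varphi(u')),
\]
and these identities say that $\hat\varphi$ preserves brackets.

An automorphism of $\hat L$ inducing the identity on $L$ fixes all $[u,v]$, hence
$L\oplus\F c$, and sends $d$ to $d+\nu c$ for some $\nu\in\F$. Call it
$\zeta_\nu$. The lifts of $\varphi$ are therefore the $\zeta_\nu\hat\varphi$.
Extend $(\,,)$ to $\hat L$ by $(c,d)=1$, $(c,c)=(d,d)=0$ and $c,d\perp L$. Then
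$\hat\varphi$ is the only lift preserving this form in the above sense, so
$\varphi\mapsto\hat\varphi$ respects composition.

It remains to see that a lift $\zeta_\nu\hat\varphi$ of finite order is conjugate
to $\hat\varphi$. A linear $\hat\varphi$ commutes with $\zeta_\nu$, so $\nu=0$.
An antilinear one satisfies $\hat\varphi\zeta_\nu=\zeta_{\bar\nu}\hat\varphi$, so
$\nu+\bar\nu=0$ and $\zeta_\nu\hat\varphi=\zeta_{\nu/2}\hat\varphi\zeta_{\nu/2}^{-1}$.
\end{proof}

\section{Automorphisms of finite order}

A linear or antilinear automorphism of $L(\g,\sigma)$ is called \emph{constant}
if
\[
\varphi u(t)=A\,u(\epsilon t+s),\qquad s\in\R,\qquad A\sigma A^{-1}=\sigma^\epsilon ,
\]
and \emph{unitary} if in addition $A$ and $\sigma$ preserve $\fu$. With
$c\mapsto\epsilon c$ and $d\mapsto\epsilon d$, the same data define an
automorphism in each of the four families.

\begin{theorem}\label{normal}
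Every linear or antilinear automorphism $\varphi$ of finite order of
$L(\g,\sigma)$ is quasiconjugate to a unitary automorphism of some
$L(\g,\tilde\sigma)$ with $\tilde\sigma$ of finite order. If $\varphi$ is affine,
the conjugating isomorphism can be chosen affine.
\end{theorem}

We deduce this from the following statement.

\begin{proposition}\label{conn}
A finite group $\Phi$ of affine, linear or antilinear automorphisms of $L$ fixes
a connection $D$. In the algebraic case $D$ can be chosen locally finite, that
is, such that $L$ is a union of finite dimensional $D$-invariant subspaces.
\end{proposition}

For the first assertion take the barycenter of any orbit. The second is proved in
Section 6, which uses only Sections 2 and 3.

\begin{proof}[Proof of Theorem \ref{normal}]
\emph{Step 1: $\lambda$ becomes an isometry of $\R$.} In the smooth case
$\lambda$ covers a diffeomorphism of finite order of the circle. If $\varphi$ is
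not affine, we reparametrize the loops by arc length for an invariant metric of
length $2\pi$. In the algebraic case only $\F=\C$ needs attention. There
$\varphi$ covers the map $w\mapsto\epsilon w+t_0$ or
$w\mapsto\epsilon\bar w+t_0$ of $\C/2\pi\Z$. This acts on
$\operatorname{Im}w$ by an isometry of finite order, which has a fixed point $b$.
Conjugation by $u(t)\mapsto u(t+ib)$ makes $t_0$ real.

\emph{Step 2: $\varphi$ becomes constant.} Let $D=d+\ad a$ be given by
Proposition \ref{conn} for the group generated by $\varphi$. Solve
$\psi_t'=\psi_t\ad a(t)$, $\psi_0=\id$, in $G$ and put $\psi u(t)=\psi_tu(t)$.
Then $(\psi u)'=\psi Du$. The curve $\psi_{t+2\pi}\sigma$ solves the same
differential equation, so it equals $\tilde\sigma\psi_t$ for some
$\tilde\sigma\in G$. In the algebraic case each $u\in L$ satisfies $P(D)u=0$ for
some $P\ne0$, hence $P(d/dt)\psi u=0$. Taking $u=e_i$ (after complexifying if
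$\F=\R$) we see that $\psi_te^{tS}$, and with it $\psi_t$, is admissible. So in
both cases $\psi$ is an isomorphism onto $L(\g,\tilde\sigma)$ which carries $D$
to $d$. Now $\psi\varphi\psi^{-1}$ fixes the connection $d$, and is constant by
(\ref{diff}).

\emph{Step 3: $\varphi$ becomes unitary.} Let $\varphi u(t)=Au(\epsilon t+s)$ on
$L(\g,\sigma)$. If $Y\in\g$ satisfies $\sigma Y=Y$ and $AY=\epsilon Y$, then
quasiconjugation by $u(t)\mapsto e^{-t\ad Y}u(t)$ has the effect
\begin{equation}\label{twist}
(A,\sigma)\longmapsto(Ae^{s\ad Y},\ \sigma e^{-2\pi\ad Y}).
\end{equation}
Let $\F=\C$. The generalized eigenspaces of $\sigma$ satisfy
$[\g_\mu,\g_\nu]\subset\g_{\mu\nu}$, so multiplication by $\mu/|\mu|$ on $\g_\mu$
is an automorphism $\sigma_e$. The automorphism $\sigma_e^{-1}\sigma$ has
positive eigenvalues, and its principal logarithm is a derivation $2\pi\ad Y$.
The construction is canonical, also under antilinear maps, and gives $-Y$ for
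$\sigma^{-1}$. Hence $\sigma Y=Y$ and $AY=\epsilon Y$, and by (\ref{twist}) we
may assume $\sigma=\sigma_e$. Then $\langle\sigma\rangle$ has compact closure. It
has finite index in $\langle A,\sigma\rangle$, as $\varphi$ has finite order. So
after conjugation by an element of $G$ both $A$ and $\sigma$ preserve $\fu$.

Finally, for either field, some power $\sigma^N$ lies in the identity component
of the closure of $\langle\sigma\rangle$ in $K$. This is a torus on which $A$
acts by $x\mapsto x^\epsilon$. Write $\sigma^N=e^{2\pi N\ad Y}$ with $\ad Y$ in
its Lie algebra. A second application of (\ref{twist}) gives $\sigma^N=\id$.
\end{proof}

Next we compare two constant automorphisms $\varphi u(t)=Au(\epsilon t+s)$ on
$L(\g,\sigma)$ and $\tilde\varphi u(t)=\tilde Au(\epsilon t+\tilde s)$ on
$L(\g,\tilde\sigma)$. A map $\psi u(t)=\psi_tu(\lambda(t))$ of sign $\eta$ is an
isomorphism with $\psi\varphi=\tilde\varphi\psi$ exactly if, for some $k\in\Z$,
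\begin{gather}
\lambda(\epsilon t+\tilde s)=\epsilon\lambda(t)+s+2\pi k,\label{base}\\
\psi_{t+2\pi}=\tilde\sigma\psi_t\sigma^{-\eta},\qquad
\psi_{\epsilon t+\tilde s}=\tilde A^{-1}\psi_tA\sigma^{-k}.\label{fibre}
\end{gather}
(For antilinear $A$ and nonreal $\lambda$, read $\overline{\lambda(t)}$ on the
right of (\ref{base}).) The conditions on $\lambda$ and on $\psi_t$ are
independent, so each can be simplified separately. Let $t_0$ be the mean value of
the periodic function $\operatorname{Re}\lambda(t)-\eta t$. Taking real parts and
mean values in (\ref{base}) shows that $\eta t+t_0$ is again a solution.
\emph{We may thus always assume $\lambda(t)=\eta t+t_0$ with $t_0\in\R$.}

\begin{theorem}\label{compare}
If two unitary automorphisms of finite order are quasiconjugate, then they are so
by an isomorphism
\[
\psi u(t)=\psi_0\,e^{t\ad X}u(\eta t+t_0),\qquad \psi_0\in K,\ X\in\fu,\ t_0\in\R .
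\]
\end{theorem}

\begin{proof}
All coefficients in (\ref{fibre}) preserve $\fu$. So if $\F=\C$, the $K$-factor
in the polar decomposition of $\psi_t$ is again a solution, and we may assume
that $\psi_t$ is a smooth curve in $K$. Give $K$ a biinvariant metric. Then
(\ref{fibre}) says that the graph of this curve is invariant under a group
$\Gamma$ of product isometries of $\R\times K$. The image of $\Gamma$ in the
isometry group of $\R$ is discrete, because $\tilde\varphi$ has finite order.

Among the locally $H^1$ curves with $\Gamma$-invariant graph choose one of least
energy $\int_0^{2\pi}|\psi_t'|^2dt$. It exists by the Arzel\`a--Ascoli theorem
and lower semicontinuity. Around any $t$ take a symmetric interval so short that
its $\Gamma$-translates are equal or disjoint, and that the values at its ends
are joined by a unique shortest geodesic. On all these translates replace the
curve by the shortest geodesic with the same ends. By uniqueness the graph stays
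invariant, and the energy drops unless nothing has changed. So the minimizer is a
geodesic $\psi_0e^{t\ad X}$.
\end{proof}

The isomorphisms of Step 3 and of Theorem \ref{compare} are affine, and they are
admissible in the smooth and in the algebraic sense. Together with Theorem
\ref{lift} this gives:

\begin{corollary}\label{same}
In each of the four families every automorphism of finite order is quasiconjugate
to a constant one. Quasiconjugacy of constant automorphisms of finite order is
the same relation in all four families.
\end{corollary}

It remains to solve (\ref{fibre}) with smooth curves in $G$. From now on, in this
section, automorphisms are linear. For $0\le p<q$ put $r=\gcd(p,q)$, $p'=p/r$,
$q'=q/r$, and define $l,m$ by $lp'+mq'=1$, $0\le l<q'$. Let $\mathfrak J_1^q$ be
the set of triples $(p,\varrho,[\beta])$, where $0\le p<q$, $\varrho$ belongs to
a fixed list of representatives of the conjugacy classes of elements of order $r$
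in $G$, and $[\beta]$ is a conjugacy class of $\pi_0(G^\varrho)$. Here
$G^\varrho$ is the centralizer of $\varrho$.

\begin{theorem}\label{first}
In each of the four families, the quasiconjugacy classes of automorphisms of the
first kind and order $q$ correspond bijectively to $\mathfrak J_1^q$ modulo
\begin{equation}\label{flip}
\begin{aligned}
(0,\varrho,[\beta])&\sim(0,\varrho,[\beta^{-1}]),\\
(p,\varrho,[\beta])&\sim(q-p,\varrho,[\beta^{-1}\varrho^{-1}])\qquad(p>0).
\end{aligned}
\end{equation}
The triple $(p,\varrho,[\beta])$ is represented by
$u(t)\mapsto\varrho^m\beta^{-p'}u(t+2\pi p/q)$ on $L(\g,\varrho^l\beta^{q'})$.
\end{theorem}

\begin{proof}
A constant $\varphi$ of the first kind with $\varphi^q=\id$ has a unique
expression $Au(t+2\pi p/q)$ with $0\le p<q$, and $A$ commutes with $\sigma$. The
substitution
\[
\varrho=A^{q'}\sigma^{p'},\quad\beta=A^{-l}\sigma^m;\qquad
A=\varrho^m\beta^{-p'},\quad\sigma=\varrho^l\beta^{q'}
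\]
is a bijection on commuting pairs. Since $\varphi^{q'}u=\varrho u$, the order of
$\varphi$ is $q$ exactly if that of $\varrho$ is $r$. After conjugation by an
element of $G$, $\varrho$ is in our list.

Consider isomorphisms $\psi$ of the first kind. Equation (\ref{base}) is solvable
exactly if $p=\tilde p$ and $k=0$, and the substitution turns (\ref{fibre}) into
\[
\psi_t=\tilde\varrho\,\psi_t\,\varrho^{-1},\qquad
\psi_{t+2\pi/q'}=\tilde\beta\,\psi_t\,\beta^{-1}.
\]
The first equation means $\tilde\varrho=\varrho$ and $\psi_t\in G^\varrho$. The
second then implies $[\beta]=[\tilde\beta]$. Conversely, if
$[\beta]=[\tilde\beta]$, some $x\in G^\varrho$ can be joined to
$\tilde\beta x\beta^{-1}$ by a smooth path $[0,2\pi/q']\to G^\varrho$ which is
constant near its ends, and the second equation extends this path to $\R$.

Every isomorphism of the second kind is the composite of $u(t)\mapsto u(-t)$ and
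one of the first kind. This reflection replaces $(p,A,\sigma)$ by
$(0,A,\sigma^{-1})$ if $p=0$. If $p>0$ it gives $(q-p,A\sigma,\sigma^{-1})$, and
$(l,m)$ becomes $(q'-l,\,m+l+p'-q')$. Substituting yields (\ref{flip}).
\end{proof}

\begin{theorem}\label{second}
In each of the four families, the quasiconjugacy classes of automorphisms of the
second kind and (necessarily even) order $q$ correspond bijectively to the pairs
$(\varphi_+,\varphi_-)\in G^2$ for which $\varphi_+^2=\varphi_-^2$ has order
$q/2$, modulo the equivalence relation generated by
\[
(\varphi_+,\varphi_-)\sim(\varphi_-,\varphi_+),\qquad
(\varphi_+,\varphi_-)\sim(\alpha\varphi_+\alpha^{-1},\beta\varphi_-\beta^{-1}),
\]
where $\alpha,\beta\in G$ and $\alpha^{-1}\beta$ lies in the identity component
$H$ of $G^{\varphi_+^2}$. The pair is represented by $u(t)\mapsto\varphi_+u(-t)$
on $L(\g,\varphi_-^{-1}\varphi_+)$.
\end{theorem}

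\begin{proof}
After a translation of the parameter, a constant $\varphi$ of the second kind is
\[
\varphi u(t)=\varphi_+u(-t)=\varphi_-u(2\pi-t),\qquad
\varphi_+=A,\quad\varphi_-=A\sigma^{-1}.
\]
The relation $A\sigma A^{-1}=\sigma^{-1}$ means $\varphi_+^2=\varphi_-^2$, and
$\varphi^2u=\varphi_+^2u$. By (\ref{base}) we need only consider
$\lambda(t)=\pm t+\pi k$. These reparametrizations are generated by
$t\mapsto\pi-t$, which exchanges $\varphi_+$ and $\varphi_-$, and $t\mapsto-t$,
which conjugates both by $\varphi_+$. So let $\lambda(t)=t$. Then (\ref{fibre})
is equivalent to
\[
\psi_{-t}=\tilde\varphi_+^{-1}\psi_t\varphi_+,\qquad
\psi_{2\pi-t}=\tilde\varphi_-^{-1}\psi_t\varphi_- .
\]
For a solution put $\alpha=\psi_0$ and $\beta=\psi_\pi$. Then
$\tilde\varphi_+=\alpha\varphi_+\alpha^{-1}$ and
$\tilde\varphi_-=\beta\varphi_-\beta^{-1}$. Also
$\psi_t\varphi_+^2\psi_t^{-1}=\tilde\varphi_+^2$ for all $t$, so
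$\alpha^{-1}\beta\in H$. Conversely, given such $\alpha,\beta$, join them by a
smooth path $[0,\pi]\to\alpha H$ which is constant near its ends. The maps
$x\mapsto\tilde\varphi_\pm^{-1}x\varphi_\pm$ are involutions of $\alpha H$ fixing
$\alpha$ and $\beta$, respectively. So the two equations extend the path to $\R$.
\end{proof}

\begin{remarks}\label{rem}
(i) By (\ref{flip}) one can take $0\le p\le q/2$, as in \cite[Theorem 4.2]{H}.
For $p=0$ and $p=q/2$ an identification remains, which that statement omits. It
can be nontrivial. Let $\varrho$ act on $\mathfrak{sl}(9,\C)$ by conjugation with
the diagonal matrix having eigenvalues $e^{2\pi ij/9}$, once for $j=1,4,7$ and
twice for $j=2,5,8$. Then $\pi_0(G^\varrho)$ is the group of maps
$j\mapsto\pm j+j_0$ preserving these multiplicities. This is $\Z_3$, where
inversion moves conjugacy classes.

(ii) In $\pi_0(G)\cong1$, $\Z_2$ or $S_3$ each element is conjugate to its
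inverse. So the case $q=1$ says that $\sigma$ and $\tilde\sigma$ give isomorphic
algebras exactly if they are conjugate in $\pi_0(G)$. The conjugacy classes on a
fixed $L(\g,\sigma)$ or $\hat L(\g,\sigma)$ therefore correspond to those
invariants for which $\varrho^l\beta^{q'}$, respectively
$\varphi_-^{-1}\varphi_+$, is conjugate to $\sigma$ in $\pi_0(G)$.

(iii) In Theorem \ref{normal} one cannot always keep $\sigma$. Let $\g$ have rank
one, let $\varrho$ be an involution, and let $\beta$ lie in the nontrivial
component of $G^\varrho$. By (ii) the class $(0,\varrho,[\beta])$ occurs on
$L(\g,\id)$. But constant automorphisms of this algebra with $p=0$ have
$\beta=\id$.
\end{remarks}

\section{Real forms and Cartan decompositions}

Let $\F=\C$ and let $\cG$ belong to one of the four families. A real form of
$\cG$ is \emph{compact} if it is isomorphic to a member of the corresponding
family for $\fu$. A \emph{Cartan decomposition} of a real form is the
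decomposition $\cK+\cM$ into the $\pm1$-eigenspaces of an involution such that
$\cK+i\cM$ is a compact real form.

\begin{theorem}\label{real}\
\begin{enumerate}
\item[(i)] $\cG$ has exactly one conjugacy class of compact real forms. Let $\cU$
be one of them and $\Omega$ the conjugation with respect to $\cU$.
\item[(ii)] The maps $\theta\mapsto\theta_\C$ and $\theta\mapsto\Omega\theta_\C$
induce bijections from the conjugacy classes of automorphisms of finite order of
$\cU$ to those of linear, respectively antilinear, automorphisms of finite order
of $\cG$. In particular involutions of $\cU$, involutions of $\cG$ and noncompact
real forms of $\cG$ correspond to each other, up to conjugation.
\item[(iii)] Every noncompact real form has a Cartan decomposition, and any two
are conjugate under an automorphism of the real form.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{normal} for $\varphi=\id$ shows that a compact real form exists. The
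linear and antilinear unitary automorphisms for $\g$ are precisely the linear and
antilinear extensions of the constant automorphisms for $\fu$. They meet every
quasiconjugacy class by Theorems \ref{lift} and \ref{normal}, and the isomorphism
in Theorem \ref{compare} is defined over $\fu$. So both maps in (ii) are
bijections between the quasiconjugacy classes of the whole families.

For $\theta=\id$ this says that compact algebras with isomorphic
complexifications are isomorphic. That proves (i), since an isomorphism between
real forms extends to an automorphism of $\cG$. It also shows that the bijections
restrict to $\cU$ and $\cG$. Real forms are the fixed sets of antilinear
involutions, so they correspond to the $\theta$ with $\theta^2=\id$. By (i) the
compact ones correspond to $\theta=\id$. This proves (ii).

If $\cU=\cK+\cP$ is the eigenspace decomposition of $\theta$, the fixed set of
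$\Omega\theta_\C$ is $\cK+i\cP$, and this is a Cartan decomposition. Let
$\cK_j+\cM_j$, $j=1,2$, be two Cartan decompositions of one real form. The
associated involutions of the compact forms $\cK_j+i\cM_j$ have the same
antilinear extension to $\cG$, hence are quasiconjugate. The conjugating
isomorphism extends to an automorphism of $\cG$ which maps $\cK_1$ to $\cK_2$ and
$\cM_1$ to $\cM_2$.
\end{proof}

Putting $q=2$ in Theorems \ref{first} and \ref{second} for $\fu$ gives the
explicit list. In it $\varrho\in K$ is an involution and $\varrho_\pm^2=\id$.
\[
\begin{array}{l|l|l|l}
\text{invariant}&\sigma&\theta u(t)&\text{real form of }L(\g,\sigma)\\\hline
(0,\varrho,[\beta])&\beta&\varrho u(t)&u(t)=\omega\varrho\,u(t)\\
(1,\id,[\beta])&\beta^2&\beta^{-1}u(t+\pi)&u(t+\pi)=\omega\beta\,u(t)\\
{[\varrho_+,\varrho_-]}&\varrho_-\varrho_+&\varrho_+u(-t)&u(-t)=\omega\varrho_+u(t)
\end{array}
\]
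For $\hat L(\g,\sigma)$ one adds $\R c+\R d$ in the first two rows and
$i\R c+i\R d$ in the third.

\section{Invariant connections in the algebraic case}

We still have to prove the second assertion of Proposition \ref{conn}. An average
of locally finite connections need not be locally finite. We therefore measure
the order of the poles at $z=\infty$ and $z=0$ in a $\Phi$-invariant way, and
average a connection which raises neither order.

The degrees used for this are logarithms of nonarchimedean norms. Such norms are
well known as a model for buildings (\cite{GI}, \cite{GY}), and Lemma \ref{min}
does the work of the Bruhat--Tits fixed point theorem \cite{BT}. Lemma
\ref{basis} is the reduction of Dedekind and Weber \cite{DW} which splits vector
bundles on the projective line. The projection in Lemma \ref{proj} is a standard
device for principal bundles, cf.\ \cite{AB}. No result of these papers is
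assumed.

We may suppose $\F=\C$. Indeed, if $\F=\R$ we complexify and adjoin the complex
conjugation to $\Phi$; a fixed connection is then real. So $L$ is free of rank
$n$ over $R=\C[z,z^{-1}]$. We write $[\,,]$ for $[\,,]_0$.

For $f\in R$ let $\deg_\pm f$ be the highest exponent of $z^{\pm1}$ in $f$, with
$\deg_\pm0=-\infty$. Put $\deg_\pm\sum f_ie_i=\max\deg_\pm f_i$. Another basis
would change this function only by a bounded amount. A \emph{$\pm$-degree} is a
function $\delta:L\to\R\cup\{-\infty\}$ such that
$\deg_\pm-C\le\delta\le\deg_\pm+C$ for some constant $C$ and
\begin{gather*}
\delta(fu)=\deg_\pm f+\delta(u),\qquad
\delta(u+v)\le\max(\delta(u),\delta(v)),\\
\delta([u,v])\le\delta(u)+\delta(v).
\end{gather*}
An example is $\deg_\pm+C$ for large $C$. Nonzero elements whose degrees are
pairwise incongruent modulo $\Z$ are linearly independent over $R$. So a degree
takes at most $n$ finite values modulo $\Z$. An $R$-basis $b_i$ is \emph{adapted}
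to $\delta$ if always $\delta(\sum f_ib_i)=\max\delta(f_ib_i)$.

\begin{lemma}\label{basis}
A $+$-degree $\delta_+$ and a $-$-degree $\delta_-$ have a common adapted basis.
\end{lemma}

\begin{proof}
The function $h=\delta_++\delta_-$ on $L\setminus0$ is unchanged under
multiplication by monomials. It takes finitely many values modulo $\Z$, and it is
bounded below because $\deg_++\deg_-\ge0$. Choose a basis for which
$\sum h(b_i)$ is minimal, and suppose it is not adapted to, say, $\delta_+$.
Keeping only the top terms of a counterexample, we get $b=\sum_{i\in I}f_ib_i$
with nonzero monomials $f_i$ such that the $\delta_+(f_ib_i)$ are all equal and
greater than $\delta_+(b)$. Take $j\in I$ with $\delta_-(f_jb_j)$ maximal. Then
$h(b)<h(f_jb_j)=h(b_j)$. As $f_j$ is a unit, $b$ can replace $b_j$ in the basis,
a contradiction.
\end{proof}

To a degree $\delta$ belongs the graded Lie algebra
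\[
\gr L=\bigoplus_{s\in\R}\{\delta\le s\}/\{\delta<s\}
\]
over $R$. We write $\bar u\in\gr L$ for the leading term of $u$. The leading
terms of an adapted basis are an $R$-basis of $\gr L$. An $R$-linear map $T$ of
$L$ which raises $\delta$ by at most $s$ induces a map $\bar T$ of degree $s$ on
$\gr L$. The diagonal entries of $T$ in an adapted basis show that
\begin{equation}\label{trace}
\deg_\pm\tr T\le s,\qquad\text{and $\tr\bar T$ is the term of degree $s$ of $\tr T$.}
\end{equation}
We call $\delta$ \emph{semisimple} if the Killing form of $\gr L$ has zero
radical, that is, if $\gr L$ becomes semisimple over the field $\C(z)$.

Each $\varphi\in\Phi$ satisfies $\varphi(zu)=\mathrm{const}\cdot z^{\pm1}\varphi u$.
Let $\Phi_0$ be the subgroup, of index at most two, where the exponent is $+1$.
Under $\delta\mapsto\delta\circ\varphi$ the elements of $\Phi_0$ preserve the two
types of degrees, and the other elements exchange them.

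\begin{lemma}\label{min}
There are $\Phi_0$-invariant semisimple degrees of both types.
\end{lemma}

\begin{proof}
Fix the type. The maximum over a $\Phi_0$-orbit of degrees is an invariant degree
$\delta_0$. The coordinates of $u$ in the basis $e_i$ are $\tr(\ad u\,\ad e^i)$.
So by (\ref{trace}) every degree $\delta\le\delta_0$ satisfies
\[
\delta(u)\ge\deg_\pm u-\max_i\delta_0(e^i).
\]
Hence the infimum of a chain of invariant degrees below $\delta_0$ is again one,
and by Zorn's lemma there is a minimal invariant degree $\delta$.

Suppose that $\delta$ is not semisimple. The radical of the Killing form of
$\gr L$ is then a nonzero graded ideal, and it is solvable by Cartan's criterion
over $\C(z)$. The last nonzero term $\fa$ of its derived series is an abelian
graded ideal and $R$-submodule, invariant under $\Phi_0$. As $\delta$ has
finitely many values modulo $\Z$, there is $\kappa>0$ such that every strict
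inequality $\delta(w)<\delta(u)$ or $\delta(w)<\delta(u)+\delta(v)$ holds with a
margin greater than $2\kappa$. Put
\[
\delta^*(u)=\begin{cases}\delta(u)-\kappa&\text{if }\bar u\in\fa,\\
\delta(u)&\text{otherwise.}\end{cases}
\]
This function is $\Phi_0$-invariant. It satisfies the rule for $fu$, since
$\overline{fu}$ is a unit multiple of $\bar u$. By the choice of $\kappa$, the
two inequalities need checking only where they are equalities for $\delta$, with
$u,v\ne0$. In the case of a sum, $\overline{u+v}$ is then the sum of those of
$\bar u,\bar v$ which have top degree, and it lies in $\fa$ if they do. In the
case of a bracket, $\overline{[u,v]}=[\bar u,\bar v]\ne0$. So at most one of
$\bar u,\bar v$ lies in the abelian ideal $\fa$, and if one does, so does
$\overline{[u,v]}$. Thus $\delta^*$ is a smaller invariant degree, a
contradiction.
\end{proof}

\begin{lemma}\label{proj}
If $\delta_+$ and $\delta_-$ are semisimple degrees of the two types, there is a
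connection which raises neither of them.
\end{lemma}

\begin{proof}
In a common adapted basis put $\nabla(\sum f_ib_i)=\sum f_i'b_i$. Since
$f'=iz\,df/dz$, this operator raises neither degree, but it need not be a
derivation. The difference $\nabla-d$ is $R$-linear. Define $a\in L$ by
$(a,v)_0=\tr((\nabla-d)\ad v)$, and put $D=d+\ad a$ and $B=\nabla-D$. Then $B$ is
$R$-linear and $\tr(B\ad v)=0$ for all $v$.

Let $\delta=\delta_\pm$ and $s=\max_i(\delta(Bb_i)-\delta(b_i))$. Then $B$ raises
$\delta$ by at most $s$, and it suffices to show $s\le0$. Suppose $s>0$, so that
$B$ induces a nonzero map $\bar B$ of degree $s$. As $D$ is a derivation,
\[
B[u,v]-[Bu,v]-[u,Bv]=\nabla[u,v]-[\nabla u,v]-[u,\nabla v],
\]
and the right side has degree at most $\delta(u)+\delta(v)$. Hence $\bar B$ is a
derivation of $\gr L$. By semisimplicity $\bar B=\ad y$ for some $y$ in
$\gr L\otimes_R\C(z)$. But $\tr(\bar B\ad\bar v)=0$ for all $v$ by (\ref{trace}).
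So $y=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{conn}]
Choose $\delta_+$ by Lemma \ref{min}. If $\Phi=\Phi_0$, choose $\delta_-$ in the
same way. Otherwise let $\delta_-=\delta_+\circ\varphi$ with
$\varphi\in\Phi\setminus\Phi_0$. This degree is semisimple too, as $\varphi$
identifies the two graded algebras. In either case $\Phi$ permutes $\delta_+$ and
$\delta_-$. The connections raising neither degree therefore form a
$\Phi$-invariant convex set, which is not empty by Lemma \ref{proj}. The
barycenter $D$ of an orbit in this set is fixed by $\Phi$. It preserves the
subspaces
\[
\{u\in L\mid\delta_+(u)\le s,\ \delta_-(u)\le s\},\qquad s\in\R,
\]
which are finite dimensional and exhaust $L$.
\end{proof}

\end{document}
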